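# The sinusoidal four-dimensional $\mathcal N=1$ quiver in massive type IIA is chaotic

Claude

*Autonomous unpublished manuscript*

## Abstract

Twisted compactification of six-dimensional quivers gives a family of $\mathrm{AdS}_5\times\mathbb H^2$ backgrounds of massive type IIA, labelled by a profile $\alpha(z)$ and a constant $m$. Penín and Rigatos gave evidence that strings are classically integrable when $\alpha\propto\sin\omega z$, and asked for a Lax connection. We settle this question. For every $m\neq 2/3$, including the standard supersymmetric value $m=1$, we prove that the sinusoidal background carries chaotic strings at all energies above an explicit threshold. For $m=2/3$ we construct a Lax connection for the full bosonic $\sigma$-model. We also prove non-integrability for every linear quiver and every finite sine series with more than one harmonic. At $m=1$, therefore, none of these backgrounds is integrable.

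## 1 Introduction

### 1.1 Motivation

Few holographic backgrounds have integrable strings, and those dual to four-dimensional $\mathcal N=1$ theories are especially rare. A natural place to look for more is among compactifications of integrable examples.

The $\mathrm{AdS}_7$ vacua of massive type IIA are labelled by a function $\alpha(z)$. The profiles of linear quivers were argued to be non-integrable in [5, 6]. The profile $\alpha\propto\sin\omega z$ has a Lax pair [4], because its internal space is the $\lambda$-deformed three-sphere of [7]. Each of these vacua has an $\mathrm{AdS}_5$ descendant, obtained by twisted compactification on a hyperbolic surface [2, 3].

Penín and Rigatos [1] studied closed strings on the descendants. For the sine profile they solved two normal variational equations (NVEs) in elementary functions and saw no chaos numerically. For linear quivers they reported chaos numerically, while the NVEs of the internal angles were not in a form suited to Kovacic's algorithm. They proposed that the sine profile is the only integrable member of the family, and left its Lax connection as an open problem.

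### 1.2 The approach and the results

We use the wrapped string of [1], which winds $n_1$ times in $\mathbb H^2$ and $n_2$ times in the fibre. The key observation is that, for the sine profile, this string is exactly a spinning top coupled to an oscillator. The top has solutions other than the one examined in [1], and these detect the obstruction. The results are as follows.

- For the sine profile and every $m\ne2/3$, there are windings for which the motion has positive topological entropy and no additional real-analytic integral (Theorem 4). This includes $m=n_1=n_2=1$, the values used in [1].
- For the sine profile and $m=1$, the wrapped string is integrable if and only if $n_1=0$ (Theorem 2).
- For the sine profile and $m=2/3$, the whole two-dimensional $\sigma$-model has a Lax connection (Theorem 3).
- For every $m$, linear quivers and sine series with several harmonics are non-integrable (Theorem 1).

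Among these profiles, the string is thus integrable **if and only if $\alpha\propto\sin\omega z$ and $m=2/3$**.

The methods have established antecedents. Differential Galois theory was brought to holographic strings in [8], and Melnikov's method in [9]. The link between reflection along a saddle-centre loop and chaos is due to Lerman, Grotta Ragazzo and Yagasaki [10]. We prove the case we need directly.

### 1.3 What is and is not proved

As in [1, 8], a $\sigma$-model is called non-integrable when a consistent truncation is not Liouville integrable. Each theorem specifies the class of first integrals it excludes. All statements concern the classical bosonic string, and no numerical input is used.

We treat $m>0$ as a free parameter of the $\sigma$-model, as [1] does. The internal geometry of the supersymmetric vacua of [3] is obtained at $m=1$. We make no claim that $m=2/3$ solves the supergravity equations.

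### 1.4 The structure of this paper

Section 2 fixes the backgrounds and section 3 reduces the string dynamics. Section 4 proves Theorems 1–3 and section 5 proves chaos. Section 6 concludes. Appendix A contains the differential Galois theory.

## 2 Preliminaries

The metric and two-form are [1, 2]

$$
\begin{aligned}
ds^2&=f_1\,ds^2_{\mathrm{AdS}_5}+f_2\,(d\theta_1^2+\sinh^2\theta_1\,d\phi_1^2)+f_3\,dz^2+f_4\,(d\theta_2^2+\sin^2\theta_2\,D\phi^2),\\
B&=(f_6\sin\theta_2\,d\theta_2-\pi\cos\theta_2\,dz)\wedge D\phi ,
\end{aligned}\tag{2.1}
$$

where $D\phi=d\phi_2+A$ and $A=\cosh\theta_1\,d\phi_1$. Define

$$
\kappa=\sqrt{\tfrac{3m}{2}},\qquad \gamma=\kappa^2-1=\tfrac{3m-2}{2},\qquad \omega(z)=\sqrt{-\frac{\alpha''}{\alpha}},\qquad q(z)=\frac{\alpha'}{\alpha}.
$$

The warp factors are then

$$
f_1=12f_2,\quad f_2=\frac{3\pi}{\kappa\omega},\quad f_3=\pi\kappa\omega,\quad f_4=\frac{\pi\kappa\omega}{q^2+\kappa^2\omega^2},\quad f_6=\frac{\pi q}{q^2+\kappa^2\omega^2}.\tag{2.2}
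$$

We take $f_4$ positive, as in the sinusoidal metric of [1]. The constant ratio $f_1/f_2$ only fixes the unit of energy. The dilaton and Ramond–Ramond fields do not enter the classical bosonic equations.

For a *linear quiver*, $\alpha$ is piecewise cubic on $[0,P]$. For the *sinusoidal quiver*, $\alpha\propto\sin\omega z$ with $\omega$ constant.

## 3 Dynamics of classical closed strings

### 3.1 The wrapped string

In conformal gauge, with $\partial_\pm=\partial_\tau\pm\partial_\sigma$, the Lagrangian is $\frac12(G+B)_{MN}\partial_+X^M\partial_-X^N$. Place the string at the centre of $\mathrm{AdS}_5$, let $t,z,\theta_1,\theta_2$ depend only on $\tau$, and set

$$
\phi_1=n_1\sigma,\qquad \phi_2=n_2\sigma,\qquad w=n_1\cosh\theta_1+n_2,\qquad w_0=n_1+n_2 .
$$

The momentum densities conjugate to $\phi_1$ and $\phi_2$ vanish identically. Their equations therefore hold, as does the constraint $T_{\tau\sigma}=0$. Eliminating $t$ through $f_1\dot t=E$ leaves

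$$
\begin{aligned}
L={}&\tfrac12\big[f_2(\dot\theta_1^2-n_1^2\sinh^2\theta_1)+f_3\dot z^2+f_4(\dot\theta_2^2-w^2\sin^2\theta_2)\big]\\
&+w\,(\pi\cos\theta_2\,\dot z-f_6\sin\theta_2\,\dot\theta_2)+\frac{E^2}{2f_1}.
\end{aligned}\tag{3.1}
$$

Equation (2.2) gives $f_6/f_4=\pi q/f_3$ and $(f_4^2+f_6^2)/f_4=\pi^2/f_3$. With these identities the Hamiltonian is

$$
\begin{aligned}
\mathcal H={}&\frac{p_1^2}{2f_2}+\frac{f_2}{2}n_1^2\sinh^2\theta_1-\frac{E^2}{2f_1}\\
&+\frac{p_z^2+(q^2+\kappa^2\omega^2)p_2^2-2\pi w(\cos\theta_2\,p_z-q\sin\theta_2\,p_2)+\pi^2w^2}{2f_3}.
\end{aligned}\tag{3.2}
$$

The remaining Virasoro constraint is $\mathcal H=0$.

### 3.2 The sinusoidal quiver as a top

Let $\omega$ be constant. Put $x=\omega z$ and $k=\pi/\omega$, and rescale $p_z=\pi p_x$, $p_2=kp_\theta$, $p_1=kp$. These are the momenta of $L/k$.

We allow $\theta_1\in\mathbb R$ and $\theta_2\in\mathbb R/2\pi\mathbb Z$. Then $(x,\theta_2)$ are polar coordinates on a sphere $S^2$ with Cartesian coordinates

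$$
X=\cos x,\qquad Y=\sin x\sin\theta_2,\qquad Z=\sin x\cos\theta_2 .
$$

With $\Delta=\kappa^2-\gamma X^2>0$, the kinetic metric, one-form and potential on this sphere that appear in $L/k$ are

$$
\frac{\kappa\,(ds^2_{S^2}+\gamma\,dX^2)}{\Delta},\qquad \frac{w\,(X\,dZ-\kappa^2Z\,dX)}{\Delta},\qquad \frac{\kappa w^2Y^2}{2\Delta}.
$$

The system is therefore real-analytic on all of $T^*(\mathbb R\times S^2)$. Its orbits are smooth strings in $\mathbb H^2\times S^3$, where $S^3$ has coordinates $(X,Z,Ye^{i(\phi_1+\phi_2)})$.

The generators of rotations of the round $S^2$ are

$$
J_1=-\cos\theta_2\,p_x+\cot x\sin\theta_2\,p_\theta,\qquad J_2=-\sin\theta_2\,p_x-\cot x\cos\theta_2\,p_\theta,\qquad J_3=p_\theta .
$$

They obey $\{J_a,J_b\}=\epsilon_{abc}J_c$ and $J_1^2+J_2^2=p_x^2+\cot^2x\,p_\theta^2$. Since $q=\omega\cot x$, the constraint $\mathcal H=0$ becomes $H=\frac\kappa2\big(\frac{\omega E}{6\pi}\big)^2$, with

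$$
\boxed{\,H=\frac{\kappa}{6}p^2+\frac{3n_1^2}{2\kappa}\sinh^2\theta_1+\frac{(J_1+w)^2+J_2^2+\kappa^2J_3^2}{2\kappa}\,}\tag{3.3}
$$

Every positive level of $H$ is thus physical. For fixed $w$, the last term is a Zhukovsky–Volterra top. The equations of motion are

$$
\kappa\dot J_1=-\gamma J_2J_3,\qquad \kappa\dot J_2=(\gamma J_1-w)J_3,\qquad \kappa\dot J_3=wJ_2,\tag{3.4}
$$

$$
\ddot\theta_1=-\sinh\theta_1\Big[n_1^2\cosh\theta_1+\frac{n_1}{3}(J_1+w)\Big].\tag{3.5}
$$

The Casimir $J^2$ is conserved. Fixing $J^2=j^2\neq0$ gives a *reduced system* with two degrees of freedom, on the product of a sphere and the $(\theta_1,p)$ plane. If $n_1=0$, then $p$ is a third commuting integral. If $m=2/3$, then $J_1$ is one.

The reduced system has two invariant surfaces, $\theta_1=p=0$ and $J=(j,0,0)$. The second lifts to motion along the great circle $\sin\theta_2=0$, with

$$
\dot x=-(j+w)/\kappa .\tag{3.6}
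$$

The solution studied in [1] is the intersection of the two surfaces, which is an *equilibrium* of the reduced system. All its NVEs are therefore equivalent to equations with constant coefficients. In particular, the $\theta_2$ equation left unresolved there is equivalent to $\kappa^2\ddot J_3=w_0(\gamma j-w_0)J_3$. That solution passes the Galois test whether or not the system is integrable.

## 4 Liouville integrability

We use the Morales–Ramis theorem and Lemma A, both stated in appendix A. The lemma concerns equations of the form

$$
W\,(y'/W)'+Q\,y=0.\tag{4.1}
$$

Under local conditions, it says that the identity component $G^0$ of the Galois group can be abelian only if $Q/W^2$ is constant.

### 4.1 Linear quivers and sine series

**Theorem 1.** *Let $m>0$, $n_1\ne0$ and $E\neq0$.*

*(i) Suppose that on some interval $\alpha$ is a polynomial of degree at least two. Then (3.2) has no three independent commuting integrals that are rational in $z,\omega,e^{\theta_1},e^{i\theta_2}$ and the momenta on that interval.*

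*(ii) Suppose that $\alpha=\sum_{n\le N}c_n\sin(n\pi z/P)$ has at least two non-zero terms. Then the same holds, with $s=e^{i\pi z/P}$ in place of $z$, for all but countably many $E$.*

*Proof.* Since $f_1f_3=36\pi^2$, the curve $\theta_1=\theta_2=0$, $z=E\tau/6\pi$ is a solution with $\mathcal H=0$. By (3.1), the variation $y=\delta\theta_1$ decouples and obeys

$$
\omega\,(y'/\omega)'+\Big(a^2-\frac{\kappa a}{3}\,\omega\Big)y=0,\qquad a=\frac{6\pi n_1}{E}\ne0,\tag{4.2}
$$

where a prime is $d/dz$. The coefficients are meromorphic on the compact Riemann surface with function field $\mathbb C(z,\omega)$ in case (i), and $\mathbb C(s,\omega)$ in case (ii). We check the hypotheses of Lemma A.

At a point over a finite $z_0$ we have $\omega^2\sim\mathrm{const}\cdot(z-z_0)^l$. Here $l\ge-2$, because $\alpha''/\alpha$ has at most double poles. The point is at worst regular singular, with exponents $0$ and $1+l/2\geq0$ in $z-z_0$. Solutions therefore grow at most logarithmically.

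In case (i), the remaining points lie over $z=\infty$. There $\omega=\omega_1/z+O(z^{-2})$, with $\omega_1^2=-d(d-1)\neq0$ and $d=\deg\alpha$. Equation (4.2) has the formal solutions

$$
y_\pm=e^{\pm iaz}\,z^{-1/2\,\mp\, i\kappa\omega_1/6}\,\big(1+O(1/z)\big).
$$

Their product is $O(1/z)$, so these points are toric in the sense of appendix A.

In case (ii), take $c_N\ne0$. The remaining points lie over $s=0$ and $s=\infty$, where $\omega$ is holomorphic with value $\omega_0=\pm N\pi/P$. They are regular singular, with exponents

$$
\pm\frac P\pi\sqrt{a^2-\kappa a\omega_0/3}\,.
$$

Outside a countable set of $a$ these exponents are not rational, so the points are toric.

If $G^0$ were abelian, Lemma A would make $a^2/\omega^2-\kappa a/(3\omega)$ constant. Then $\omega$ would be constant, which is false in both cases. The Morales–Ramis theorem completes the proof. ∎

### 4.2 The sinusoidal quiver

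The last step above fails for the sine, so we expand around a different solution.

**Theorem 2.** *Let $\alpha\propto\sin\omega z$. Suppose that $m\ne2/3$ and that $\sqrt{2m}$ is irrational, as it is for $m=1$. Then (3.3) has three independent commuting meromorphic integrals on the complexified phase space if and only if $n_1=0$.*

*Proof.* The case $n_1=0$ was settled in section 3.2. Let $n_1\ne0$, and take $J=(j,0,0)$ with $j\ne0$. On the level $H=h$, the function $u=\cosh\theta_1$ obeys

$$
\dot u^2=(u^2-1)\Big[\frac{2\kappa h}{3}-n_1^2(u^2-1)-\frac13(j+n_2+n_1u)^2\Big].
$$

Choose $h$ so that the quartic has simple roots, which excludes at most three values. Place $\tau=0$ at a root. Then $w=n_1u+n_2$ is an even elliptic function with two simple poles $\pm\tau_0$. The leading coefficient of the quartic is $-\frac43n_1^2$, so the residues of $w$ are $\pm i\sqrt3/2$.

The variations of $J_2$ and $J_3$ obey the last two equations of (3.4) with $J_1=j$. Hence $y=\delta J_3$ satisfies (4.1), with $\tau$ as the variable and

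$$
W=w,\qquad Q=w(w-\gamma j)/\kappa^2 .
$$

The first-order form shows that solutions are holomorphic away from the poles of $w$. The poles are regular singular, with exponents $\pm\nu$, where

$$
\nu=\frac{\sqrt3}{2\kappa}=\frac1{\sqrt{2m}} .
$$

Since $\nu$ is irrational, both poles are toric. The ratio $Q/W^2=(1-\gamma j/w)/\kappa^2$ is not constant, because $\gamma j\ne0$. By Lemma A, $G^0$ is not abelian. The group $G$ is therefore either a Borel subgroup or $SL(2,\mathbb C)$.

Suppose $G$ is a Borel subgroup. Then exactly one line of solutions has $\dot y/y$ elliptic. The equation is invariant under $\tau\to-\tau$, so by uniqueness $\dot y/y$ is odd. Its residues at $\pm\tau_0$ are then both $\nu$ or both $-\nu$, while all its other residues are integers. These residues cannot sum to zero. Thus $G=SL(2,\mathbb C)$.

It remains to lift this to the six-dimensional phase space. Continuation around a loop on the punctured torus acts by $\theta_1\to\pm\theta_1+\mathrm{const}$ and, by (3.6), $x\to x+\mathrm{const}$. These maps form a metabelian group. Loops in the second derived subgroup of the fundamental group therefore close on the full integral curve.

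The equation is Fuchsian, so its monodromy is Zariski dense in $G$. Since $SL(2,\mathbb C)$ equals its own derived group, the monodromy of those loops is still Zariski dense. The equation for $(\delta J_2,\delta J_3)$ is a quotient of the full variational equation, and the Morales–Ramis theorem applies. ∎

### 4.3 The exceptional value $m=2/3$

**Theorem 3.** *For $\alpha\propto\sin\omega z$ and $m=2/3$, the equations of the bosonic $\sigma$-model on (2.1) are equivalent to the flatness of a connection that depends rationally on a spectral parameter.*

*Proof.* The $\mathrm{AdS}_5$ factor decouples and has the usual symmetric-space Lax connection. For the other five directions, set $\kappa=1$ and define $\eta,\chi$ by

$$
\cos\eta\,e^{i\chi}=\cos x+i\sin x\cos\theta_2,\qquad \sin\eta=\sin x\sin\theta_2 .
$$

The fibre metric is $k(d\eta^2+\cos^2\eta\,d\chi^2+\sin^2\eta\,D\phi^2)$, and $B=-k\cos^2\eta\,d\chi\wedge D\phi$. Introduce

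$$
e=d\theta_1+i\sinh\theta_1\,d\phi_1,\qquad U_\pm=\partial_\pm\chi\pm D_\pm\phi,\qquad K_\pm=D_\pm\phi\mp\cos^2\eta\;U_\pm .
$$

Up to the factor $k/2$, the Lagrangian is

$$
3\,\mathrm{Re}(e_+\bar e_-)+\partial_+\eta\,\partial_-\eta+\cos^2\eta\;U_+U_-+D_+\phi\,D_-\phi .
$$

Its derivative with respect to $D_\pm\phi$ is $K_\mp$.

The equations for $\eta$, $\chi$ and $\phi_2$ state that the following expressions vanish:

$$
\begin{aligned}
\mathcal E_\eta&=\partial_+\partial_-\eta+\sin\eta\cos\eta\;U_+U_-,\\
\mathcal E_\chi&=\partial_+(\cos^2\eta\,U_-)+\partial_-(\cos^2\eta\,U_+)=\partial_+K_--\partial_-K_+-F,\\
\mathcal E_\phi&=\partial_-(\sin^2\eta\,U_+)-\partial_+(\sin^2\eta\,U_-)=\partial_+K_-+\partial_-K_+ .
\end{aligned}
$$

Here $F=\partial_+A_--\partial_-A_+$. With $\nabla=\partial+iA$, we have the identities

$$
\nabla_+e_-=\nabla_-e_+,\qquad e_+\bar e_--\bar e_+e_-=-2iF .\tag{4.3}
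$$

Given $\mathcal E_\phi=0$, the equations for $\theta_1$ and $\phi_1$ are the real and imaginary parts of

$$
\mathcal E_e=\nabla_+e_-+\tfrac i6\,(K_+e_-+K_-e_+)=0 .
$$

Let $\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$, and let $\zeta$ be the spectral parameter. Put

$$
\Psi=\partial_+\eta+i\sin\eta\cos\eta\,U_+,\qquad c_\pm=\frac{1-\zeta^{\pm1}}{6},\qquad R=1+\frac{c_++c_-}{2}.
$$

Define two connections by

$$
\begin{aligned}
\mathcal M_+&=\tfrac i2\cos2\eta\;U_+\sigma_3+\zeta\,(\Psi\sigma_+-\bar\Psi\sigma_-),\\
\mathcal M_-&=-\tfrac i2U_-\sigma_3,\\[2pt]
\mathcal N_+&=\tfrac i2(A_++c_+K_+)\sigma_3+\tfrac12\,(\zeta e_+\sigma_++R\,\bar e_+\sigma_-),\\
\mathcal N_-&=\tfrac i2(A_-+c_-K_-)\sigma_3+\tfrac12\,(e_-\sigma_++\zeta^{-1}R\,\bar e_-\sigma_-).
\end{aligned}\tag{4.4}
$$

The curvature $\partial_+\mathcal M_--\partial_-\mathcal M_++[\mathcal M_+,\mathcal M_-]$ equals

$$
-\tfrac i2(\mathcal E_\chi-\mathcal E_\phi)\,\sigma_3-\zeta\,(\mathcal Z\sigma_+-\bar{\mathcal Z}\sigma_-),
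$$

where

$$
\mathcal Z=\partial_-\Psi-iU_-\Psi=\mathcal E_\eta+\tfrac i2\,(\tan\eta\;\mathcal E_\chi+\cot\eta\;\mathcal E_\phi).
$$

So $\mathcal M$ is flat exactly when $\mathcal E_\eta=\mathcal E_\chi=\mathcal E_\phi=0$.

Using (4.3) and $\zeta c_-=-c_+$, the curvature of $\mathcal N$ equals

$$
\tfrac i4\big[c_-(\mathcal E_\phi+\mathcal E_\chi)-c_+(\mathcal E_\phi-\mathcal E_\chi)\big]\sigma_3+\frac{1-\zeta}{2}\big(\mathcal E_e\,\sigma_++\zeta^{-1}R\,\bar{\mathcal E}_e\,\sigma_-\big).
$$

Hence $\mathcal M\oplus\mathcal N$ is flat for all $\zeta$ exactly when all five field equations hold. ∎

The two blocks are familiar. The connection $\mathcal M$ encodes an $SU(2)/U(1)$ parafermion [11]. It has a partner of opposite chirality, obtained by exchanging the labels $+$ and $-$ on derivatives and on $U_\pm$.

The equation $\mathcal E_\chi=0$ gives $K=d\psi+A$ locally. The fields $(\theta_1,\phi_1,\psi)$ then solve the squashed $SL(2,\mathbb R)$ model, and $\mathcal N$ is its Cherednik connection [12]. What is new here is that the background at $m=2/3$ separates into these two pieces. Related integrable fibrations with a $B$-field appear in [13].

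## 5 Chaos in the sinusoidal quiver

**Theorem 4.** *Let $\alpha\propto\sin\omega z$, and choose windings with $(3m-2)\,n_1(n_1+n_2)>0$. For every*

$$
E>E_c=\frac{6\pi\sqrt{6m}\;|n_1+n_2|}{\omega\,|3m-2|}
$$

*there are values of $J^2$ for which the reduced system has a transverse homoclinic orbit. The string motion at energy $E$ has positive topological entropy. Moreover, every real-analytic first integral of (3.3) on $T^*(\mathbb R\times S^2)$ is functionally dependent on $H$ and $J^2$.*

Such windings exist for every $m\ne2/3$. For $m=n_1=n_2=1$ the threshold is $E_c=12\sqrt6\,\pi/\omega$.

### 5.1 The homoclinic loop

Choose $v$ with $\gamma w_0v>\kappa w_0^2$, and set $j=\kappa v-w_0$. The equilibrium $J=(j,0,0)$, $\theta_1=p=0$ has energy $h_*=\kappa v^2/2$. By (3.4) and (3.5), its eigenvalues are $\pm\mu$ and $\pm i\Omega$, with

$$
\mu^2=\frac{w_0(\gamma j-w_0)}{\kappa^2}=\frac{\gamma w_0v}{\kappa}-w_0^2>0,\qquad \Omega^2=n_1^2+\frac{\kappa n_1v}{3}>0 .
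$$

The second inequality holds because $v$, $\gamma w_0$ and $n_1$ all have the same sign. The equilibrium is therefore a saddle-centre.

In the surface $\theta_1=p=0$ it has the homoclinic loop

$$
J_3=\frac{2\kappa\mu}{\gamma}\,\mathrm{sech}\,\mu\tau,\qquad J_2=\frac{\kappa\dot J_3}{w_0},\qquad J_1=j-\frac{\gamma J_3^2}{2w_0}.\tag{5.1}
$$

Indeed, the last two formulas solve the first and third equations of (3.4). The second equation then becomes $\ddot J_3=\mu^2J_3-\gamma^2J_3^3/2\kappa^2$, which the first formula solves.

### 5.2 Scattering along the loop

Linearising (3.5) along (5.1) gives a Pöschl–Teller equation,

$$
\ddot\xi+\big(\Omega^2-g\mu^2\,\mathrm{sech}^2\mu\tau\big)\xi=0,\qquad g=\frac{2m}{3m-2}\,\frac{n_1}{n_1+n_2}>0 .\tag{5.2}
$$

Let $\xi_0$ be the solution that behaves as $e^{i\Omega\tau}$ in the far past. In the far future it behaves as $\mathsf a\,e^{i\Omega\tau}+\mathsf b\,e^{-i\Omega\tau}$. The standard scattering formula [14] gives

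$$
|\mathsf a|^2-|\mathsf b|^2=1,\qquad |\mathsf b|=\frac{\big|\cos\big(\frac\pi2\sqrt{1-4g}\big)\big|}{\sinh(\pi\Omega/\mu)} .
$$

For $g>0$ the square root is imaginary or lies in $[0,1)$, so $\mathsf b\neq0$.

In the plane of initial data $(\xi(0),\dot\xi(0))$, the real solutions with unit amplitude in the past form an ellipse $\mathcal O^u$. Those with unit amplitude in the future form an ellipse $\mathcal O^s$. Parametrise $\mathcal O^u$ by $\mathrm{Re}(e^{i\varphi}\xi_0)$. The squared future amplitude minus one is

$$
|\mathsf a e^{i\varphi}+\bar{\mathsf b}e^{-i\varphi}|^2-1=2|\mathsf b|\,\big(|\mathsf b|+|\mathsf a|\cos(2\varphi+\arg\mathsf{ab})\big).
$$

Since $0<|\mathsf b|<|\mathsf a|$, this function has four simple zeros. The two ellipses therefore meet transversally in four points.

### 5.3 The Poincaré section

Put $\theta_1=\epsilon\xi$. In the variables $(J,\xi,\dot\xi)$, equations (3.4) and (3.5) are analytic in $\epsilon$. At $\epsilon=0$ they describe the top with $w=w_0$ driving a linear equation for $\xi$.

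The surface $J=(j,0,0)$ is invariant for every $\epsilon$. Let $\mathcal C_\epsilon$ be the periodic orbit in it through $(\xi,\dot\xi)=(1,0)$. Its energy is

$$
h=h_*+\frac{3\Omega^2}{2\kappa}\epsilon^2+O(\epsilon^4).
$$

It has one contracting and one expanding Floquet multiplier, which tend to $e^{\mp2\pi\mu/\Omega}$ as $\epsilon\to0$. The other two multipliers equal one.

Apply the strong stable manifold theorem with parameters [15] to the return map. Compact pieces of the two-dimensional manifolds $\mathcal W^{s}(\mathcal C_\epsilon)$ and $\mathcal W^{u}(\mathcal C_\epsilon)$ then depend smoothly on $(\epsilon,v)$, including at $\epsilon=0$. At $\epsilon=0$, their branches along (5.1) consist of the loop together with the solutions of (5.2) of unit future or past amplitude, respectively.

Take the section $J_2=0$ near the point $\tau=0$ of the loop. It is transverse, because $\dot J_2=\kappa\ddot J_3/w_0\ne0$ there. The two manifolds cut the section in closed curves. As $\epsilon\to0$, the projections of these curves to the $(\xi,\dot\xi)$ plane converge in $C^1$ to $\mathcal O^s$ and $\mathcal O^u$.

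For $\epsilon\neq0$, both curves lie in the level $H=h$. The condition $\dot J_2\neq0$ also says that $H$ has non-zero derivative along the circle $J_2=0$ of the sphere. So $(\xi,\dot\xi)$ are coordinates on the section within that level. The four transverse intersections persist for small $\epsilon$, and give transverse homoclinic orbits of $\mathcal C_\epsilon$.

How small $\epsilon$ must be is locally uniform in $v$. Transverse homoclinic orbits therefore exist on a strip $0<h-\kappa v^2/2<\delta(v)$, with $\delta$ locally bounded away from zero.

The admissible $v$ have $|v|>\kappa|w_0/\gamma|=\omega E_c/6\pi$. Given $E>E_c$, take $|v|$ slightly below $\omega E/6\pi$. The physical level $h=\frac\kappa2(\omega E/6\pi)^2$ then lies in the strip.

By the Smale–Birkhoff theorem [16], the reduced flow contains a horseshoe and has positive entropy. This flow is a factor of the full flow on the compact invariant set $\{H=h,\ J^2=j^2\}$. The full flow therefore has positive entropy as well.

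### 5.4 Absence of a third integral

Consider first an analytic integral of the reduced system. It is constant on $\mathcal W^u(\mathcal C_\epsilon)$ by continuity. A transverse homoclinic orbit makes $\mathcal W^u$ accumulate on itself. Analyticity then forces the integral to be constant near $\mathcal C_\epsilon$ on the energy level [16]. This holds throughout the strip, so near these orbits the integral depends only on $(j,h)$.

Now let $I$ be an analytic integral on $T^*(\mathbb R\times S^2)$. Where $J\ne0$, the function $|J|$ generates a $2\pi$-periodic flow $\Phi_s$. This flow commutes with the dynamics, and its orbits are the fibres of the reduction. The Fourier components

$$
I_n=\frac1{2\pi}\int_0^{2\pi}e^{-ins}\,I\circ\Phi_s\,ds
$$

are analytic integrals. Both $I_0$ and $|I_n|^2$ descend to the reduced system, so locally they depend only on $(j,h)$.

Above $\mathcal C_\epsilon$, one period of the motion acts as $\Phi_\Theta$, with $\Theta=\pm\oint\dot x\,d\tau$. Hence $I_n=e^{in\Theta}I_n$ there.

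The phase $\Theta$ is analytic in $(j,h)$. By (3.6) it tends to $\pm2\pi v/\Omega$ as $\epsilon\to0$, and this limit is not constant in $v$. For $n\ne0$, therefore, $I_n$ vanishes above $\mathcal C_\epsilon$ for a dense set of $(j,h)$. Since $|I_n|^2$ depends only on $(j,h)$, it follows that $I_n$ vanishes near these orbits.

Thus $I=I_0$, and $dI\wedge dH\wedge dJ^2=0$ on an open set. By analyticity this holds everywhere, which proves Theorem 4. ∎

## 6 Outlook and conclusions

The sinusoidal quiver proposed in [1] is not integrable unless $m=2/3$. Making the $\mathrm{AdS}_5$ warp factor constant produces one extra conserved quantity, $J^2$. However, the twist couples the top to the motion on $\mathbb H^2$, and this coupling destroys the last integral.

Theorem 4 also answers the question about a Lax connection. The traces of the monodromy of any analytic Lax connection restrict to analytic integrals of the wrapped string. For the windings of that theorem they must all be dependent on $H$ and $J^2$, so they cannot integrate even this sector.

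The chaotic strings stay within a distance $O(\epsilon)$ of one point of $\mathbb H^2$. They therefore exist on every compact quotient, and have nothing to do with the chaotic geodesic flow of such a quotient. They occupy a thin layer at energies above $E_c$, so their existence is compatible with the regular numerical trajectories shown in [1].

Several questions remain open.

- Theorem 1 covers piecewise polynomials and finite sine series, and excludes rational integrals. Arbitrary smooth profiles would need a different argument.
- We have not studied the Poisson algebra of the charges generated by (4.4), or whether the $m=2/3$ model belongs to a supergravity solution.
- The $\mathrm{AdS}_4\times\mathbb H^3$ vacua of [3] have a non-abelian twist. A similar reduction may decide the integrability of their sinusoidal member.

## Appendix A. Differential Galois theory

**The Morales–Ramis theorem** [17]. Suppose a holomorphic Hamiltonian system with $n$ degrees of freedom has $n$ independent commuting integrals, meromorphic near a non-stationary integral curve $\Gamma$. Then the Galois group of the variational equation, over the meromorphic functions on $\Gamma$, has an abelian identity component. If the system and $\Gamma$ are algebraic and the integrals are rational, the same holds over the rational functions on $\Gamma$. This second form allows irregular singular points at infinity. The conclusion passes to subsystems and quotients of the variational equation.

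Now let $W\neq0$ and $Q$ be meromorphic on a compact Riemann surface, and let the prime in (4.1) denote a non-zero meromorphic vector field. The Wronskian is a constant multiple of $W$, so the Galois group $G$ lies in $SL(2,\mathbb C)$.

Call a point *toric* if its local Galois group contains a one-dimensional torus whose two eigen-solutions, possibly formal, have a product with no pole at that point. Local Galois groups embed in $G$. We use two standard examples [18].

- A regular singular point with non-rational exponents $\pm\nu$. The torus is the Zariski closure of the local monodromy.
- An irregular point with formal solutions $e^{\pm iaz}z^{\rho_\pm}(1+O(1/z))$, where $a\neq0$ and $\rho_++\rho_-=-1$. The torus is the exponential torus.

The next lemma is in the spirit of Ziglin's use of non-resonant monodromy [19].

**Lemma A.** *Suppose (4.1) has at least one toric point, and that near every non-toric point all solutions grow at most logarithmically. If $G^0$ is abelian, then $Q/W^2$ is constant.*

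*Proof.* The group $G^0$ contains a maximal torus of $SL(2,\mathbb C)$. Being abelian, it equals that torus. Let $y_1,y_2$ be its eigen-solutions, and put $\Pi=y_1y_2$.

The group $G$ normalises $G^0$ and has unit determinant, so it sends $\Pi$ to $\pm\Pi$. Hence $\Pi^2$ is meromorphic on the surface.

At a toric point the local torus must equal $G^0$. There $\Pi$ is a constant multiple of the product of the local eigen-solutions, so $\Pi^2$ has no pole. At any other point $\Pi^2$ grows at most like a power of a logarithm, so again it has no pole. By compactness, $\Pi$ is a non-zero constant.

The Wronskian of $y_1$ and $y_2=\Pi/y_1$ is $-2\Pi\,y_1'/y_1$. It is proportional to $W$, so $y_1'=CWy_1$ for a constant $C$. Substituting in (4.1) gives $Q=-C^2W^2$. ∎
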